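\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title[Stability of non-isentropic stars]{Nonlinear stability of non-isentropic
stars for the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study spherical equilibria of a self-gravitating gas with non-constant
entropy. In linear theory such a star is stable if its entropy does not
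decrease outwards (Schwarzschild's criterion) and its radial pulsations have
positive energy. We prove that the same two conditions imply nonlinear orbital
stability, for perturbations without any symmetry, along every weak solution
that conserves mass and satisfies the energy and entropy inequalities. The
equation of state is general, and the entropy may be constant in some layers,
discontinuous, or unbounded at the surface. Apart from the case of a neutral
radial mode, the conditions are also necessary for the star to be a local
minimizer of the energy. The proof transfers to gas dynamics the rearrangement
method of Lemou, M\'ehats and Rapha\"el for Vlasov equations. Two points are
specific to the gas: shocks change the distribution of the entropy, and the
second variation gives no control of large deformations at the centre and at
the vacuum boundary. Both are handled with a reduced functional of the
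hydrostatic pressure.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction to the non-isentropic Euler--Poisson system}
A self-gravitating gas in $\R^3$ with density $\rho$, velocity $u$ and specific
entropy $s$ is governed by
\begin{equation}\label{EP}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\[2pt]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho,s)=-\rho\nabla\phi_\rho,
\qquad \phi_\rho=-|x|^{-1}*\rho,\\[2pt]
\rho\,(\partial_t s+u\cdot\nabla s)=0 .
\end{array}\right.
\end{equation}
For flows with shocks, the last equation is replaced by the balance of total
energy and an entropy inequality. The entropy of a fluid particle never
decreases. We consider flows whose entropy is bounded below by a fixed
constant, and we normalize this constant to be $0$.

Throughout the paper the pressure law satisfies the following assumptions.
\begin{itemize}
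\item[(H1)] $p\in C^1((0,\infty)\times[0,\infty))$, $p>0$, $\partial_sp>0$, and
the adiabatic exponent $\Gamma=\rho\,\partial_\rho p/p$ satisfies
$\Gamma\ge\gamma_0$ for a constant $\gamma_0>1$.
\item[(H2)] There is $c_0>0$ such that $p(\rho,0)\ge c_0\rho^{4/3}$ for all
large $\rho$.
\end{itemize}
Examples are the ideal gas $p=Ae^s\rho^\gamma$ with $\gamma\ge4/3$, and a
monatomic gas with radiation pressure. We allow $\Gamma<4/3$ at low and
intermediate densities, as happens in ionization zones.

Let $\nu(P,s)$ be the specific volume at pressure $P>0$, so that
$p(1/\nu,s)=P$. The specific internal energy and the enthalpy are
\[
E(\rho,s)=\int_0^\rho\frac{p(y,s)}{y^2}\,dy,\qquad
h(P,s)=\int_0^P\nu(P',s)\,dP' .
\]
The energy space $\cX$ consists of the states $U=(\rho,u,s)$ with $\rho\ge0$,
$s\ge0$ and $\int\rho\,(1+|u|^2+E(\rho,s))\,dx<\infty$. The values of $u$ and
$s$ in the vacuum play no role. We write
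\[
D(f)=\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy=\frac1{4\pi}\|\nabla\phi_f\|_{L^2}^2 .
\]
Assumption (H2) and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{interp}
\rho^{4/3}\le C\rho\,(1+E(\rho,s)),\qquad
D(f)\le C\|f\|_{L^1}^{2/3}\|f\|_{L^{4/3}}^{4/3}.
\end{equation}
Smooth flows conserve the mass, the energy and the entropy Casimirs,
\begin{gather*}
\cM(U)=\int\rho\,dx,\qquad \cS_\chi(U)=\int\rho\,\chi(s)\,dx,\\
\cH(U)=\int\rho\Big(\frac{|u|^2}2+E(\rho,s)\Big)dx-\frac12D(\rho).
\end{gather*}
Shocks increase $\cS_\chi$ for every nondecreasing $\chi$. We need this only
for the class $\cC$ of functions
\begin{equation}\label{classC}
\chi(s)=\min_{(P,c)\in Z}\big(h(P,s)+c\big),
\end{equation}
where $Z\subset[0,\infty)\times\R$ is compact and contains a point with $P=0$.
These functions are bounded, continuous and nondecreasing. For the ideal gas
they are concave functions of $e^{s/\gamma}$, so that $-\rho\chi(s)$ is one of
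Harten's convex entropies \cite{Har}.

A weak solution $U:[0,T)\to\cX$, with $T\le\infty$, is called \emph{admissible}
if $t\mapsto\nabla\phi_{\rho(t)}$ is continuous in $L^2$ and if, for all $t$
and all $\chi\in\cC$,
\begin{equation}\label{adm}
\cM(U(t))=\cM(U(0)),\quad \cH(U(t))\le\cH(U(0)),\quad
\cS_\chi(U(t))\ge\cS_\chi(U(0)).
\end{equation}
The continuity follows from the mass equation when the kinetic and internal
energies are locally bounded in time. Indeed $\rho u$ is then bounded in
$L^{8/7}$, so the increments of $\nabla\phi_\rho$ are $O(|t-t'|)$ in $L^{8/7}$
and bounded in $L^{12/5}$. No other property of solutions will be used.

\subsection{Main results and strategy of the proof}
By a \emph{star} we mean a radial state $Q=(\rho_Q,0,s_Q)\in\cX$ such that
$\rho_Q>0$ in a ball $B_R$, $\rho_Q=0$ outside, $s_Q$ is locally bounded in
$B_R$, and the pressure $P_Q=p(\rho_Q,s_Q)$, extended by $0$, is continuous on
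$\R^3$ and satisfies
\[
\frac{dP_Q}{dr}=-\rho_Q\,\frac{m(r)}{r^2},\qquad m(r)=\int_{B_r}\rho_Q\,dx .
\]
We set $M=m(R)$, $\phi_Q=\phi_{\rho_Q}$ and $\Gamma_Q=\Gamma(\rho_Q,s_Q)$. A
radial displacement with divergence $g$ is
$\xi_g(r)=r^{-2}\int_0^rg(y)y^2dy$, and the second variation of the energy in
this direction is
\[
\cL(g)=\int_{B_R}\Gamma_QP_Q\,g^2\,dx-4\int_{B_R}\frac{m(r)}{r^3}\,\rho_Q\,\xi_g^2\,dx .
\]
The two classical stability conditions are:
\begin{itemize}
\item[(S)] $s_Q$ is a nondecreasing function of $r\in(0,R)$;
\item[(R)] $\cL(g)>0$ for every radial $g$ with $0<\int\Gamma_QP_Qg^2dx<\infty$.
\end{itemize}

Condition (S) is Schwarzschild's criterion against convection \cite{Sch}, and
(R) is the criterion for radial pulsations \cite{LW}. Their role in the
linearized problem was established by Lebovitz \cite{Leb} and by Kaniel and
Kovetz \cite{KK}. The nonlinear theory has been developed for barotropic gases,
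where $s$ is constant and (S) is empty. Rein \cite{Re} and Luo and Smoller
\cite{LS} proved the stability of stars that minimize the energy at fixed mass.
Lin and Zeng \cite{LZ} determined the linearly stable barotropic stars, and
Lin, Wang and Zhu \cite{LWZ} proved their nonlinear stability away from the
turning points. For non-constant entropy, Hong, Luo and Zhu \cite{HLZ} treated
radial perturbations of a particular family of viscous stars. We know of no
earlier nonlinear stability theorem for \eqref{EP} with non-constant entropy
and non-radial perturbations, that is, in the setting where convection can
occur.

We measure perturbations by
\[
d(U,Q)=\|\rho-\rho_Q\|_{L^1}+\|\rho E(\rho,s)-\rho_QE(\rho_Q,s_Q)\|_{L^1}
+\int\rho|u|^2dx .
\]
Convergence in $d$ implies convergence of the entropy in measure on $B_R$ and
of the field in $L^2$, see Section \ref{sec-stab}.

\begin{theorem}[Stability of non-isentropic stars]\label{thm1}
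Let $Q$ be a star satisfying {\rm(S)} and {\rm(R)}. For every $\eps>0$ there is
$\eta>0$ with the following property. If $U$ is an admissible solution on
$[0,T)$ and $d(U(0),Q)\le\eta$, then for every $t\in[0,T)$ there is
$z(t)\in\R^3$ such that
\[
d\big(U(t,\cdot+z(t)),Q\big)\le\eps .
\]
\end{theorem}

The perturbation may change the mass and the entropy distribution, and it may
have any support. The next theorem shows that the hypotheses are sharp for the
energy, and that (R) is often automatic.

\begin{theorem}[Variational characterization]\label{thm2}
Let $Q$ be a star.

{\rm(i)} Suppose that $s_Q$ is not almost everywhere equal to a nondecreasing
function, or that $\cL(g)<0$ for some $g$ as in {\rm(R)}. Then there are states
$U_n$ with the same mass and the same entropy Casimirs as $Q$ such that
$d(U_n,Q)\to0$ and $\cH(U_n)<\cH(Q)$.

{\rm(ii)} Suppose that {\rm(S)} holds and that $\Gamma(\rho,s)>4/3$ for all
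$(\rho,s)$. Then {\rm(R)} holds. Moreover $\cH(U)\ge\cH(Q)$ for every $U\in\cX$
such that $\cM(U)=M$ and $\cS_\chi(U)\ge\cS_\chi(Q)$ for all bounded continuous
nondecreasing $\chi$. Equality holds only for the translates of $Q$.
\end{theorem}

For instance, take an ideal gas with $\gamma>4/3$ and an Emden polytrope
$P_Q=\mathrm{const}\cdot\rho_Q^{1+1/n}$ with $n<5$. Condition (S) reads
$n\ge1/(\gamma-1)$. For $\gamma=5/3$, all polytropes with $3/2\le n<5$ are
therefore nonlinearly stable. This includes Eddington's index $n=3$, and also
the profiles with $3<n<5$, which are unstable as equilibria of the barotropic
gas with exponent $1+1/n$ \cite{Ja}.

Like the barotropic results without symmetry, Theorem \ref{thm1} is an a priori
statement. It does not construct solutions, and global existence for \eqref{EP}
remains open. Theorem \ref{thm2}(i) concerns the energy and does not assert
dynamical instability. The case where $\cL$ is nonnegative with a nontrivial
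kernel is not decided here.

\bigskip\noindent
{\bf Strategy of the proof.}
We follow the scheme that Lemou, M\'ehats and Rapha\"el \cite{LMR} introduced
for the Vlasov--Poisson system, in the form given by Rigault \cite{Ri} for the
relativistic system; see \cite{Re2} for a survey. There one lowers the
Hamiltonian by a rearrangement adapted to the microscopic energy, bounds it
below by a functional of the potential alone, proves that this functional is
locally coercive on radial functions, and removes the symmetry with the
compactness theorem of Burchard and Guo \cite{BG}.

For a gas, the microscopic energy of a particle of entropy $s$ placed at $x$ is
\begin{equation}\label{micro}
e(x,s)=h(P_Q(x),s)+\phi_Q(x).
\end{equation}
Condition (S) says that each particle of the star sits at a minimum of its own
microscopic energy. In a prescribed gravitational field this is the basis of
the theory of available potential energy of Lorenz \cite{Lo} and Andrews
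\cite{An}. The task is to control the self-gravity, which has the opposite
sign.

We rearrange a state into a radial one whose density decreases and whose
entropy increases outwards. This lowers $\cH$. We then bound the energy of the
radial state below by a functional $J$ of its hydrostatic pressure, which is a
dual functional in the sense of Toland \cite{To}. This has two advantages. The
entropy enters only through the Casimirs of the class $\cC$, which are monotone
in time. Also, $J$ can be expanded to second order even when the outer layers
are sent to infinity. Large compressions at the centre are removed beforehand
by a truncation that lowers the energy.

Section \ref{sec-J} proves the local coercivity of $J$. Section \ref{sec-NS}
derives from it the compactness of local minimizing sequences, and then Theorem
\ref{thm1}. Section \ref{sec-var} proves Theorem \ref{thm2}. The facts about
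the microscopic energy and the rearrangement are proved in Appendices
\ref{appA} and \ref{appB}.

\section{Coercivity of the functional $J$}\label{sec-J}

We use the mass $m\in(0,M)$ as the radial variable. The functions $r_Q$,
$\tau_Q=1/\rho_Q$, $S=s_Q$, $P_Q$ and $\Gamma_Q$ are regarded as functions of
$m$, and $dx=\tau_Q\,dm$ for radial integrands. Integrals in $dm$ without
limits are over $(0,M)$. Set
\[
V_Q(m)=\int_0^m\tau_Q=\frac{4\pi}3r_Q^3,\qquad \omega(m)=\frac m{4\pi r_Q^4},
\qquad (T\zeta)(m)=\int_m^M\omega\,\zeta\,dm' .
\]
Then
\begin{equation}\label{hydro}
P_Q=T1,\qquad \tau_Q=\nu(P_Q,S),\qquad \frac m{r_Q}=3\,\omega V_Q .
\end{equation}
Under (S), the function $\tau_Q$ is increasing and integrable, and
$\tau_Q(0+)\ge\nu(P_Q(0),0)>0$. Hence
\begin{equation}\label{asym}
\tau_Q(0+)\,m\le V_Q(m)\le\frac{|B_R|}M\,m,\qquad
\omega\asymp m^{-1/3},\qquad P_Q\asymp M-m .
\end{equation}

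Let $Y=L^2\big((0,M),\frac m{r_Q}dm\big)$. For bounded measurable $w\ge0$ we
define
\begin{equation}\label{defJ}
J(w)=\int h(Tw,S)\,dm-\frac43\int\frac m{r_Q}\,w^{1/4}\,dm .
\end{equation}
If the shell of mass coordinate $m$ is moved to the radius $r(m)$ and
$w=(r_Q/r)^4$, then $Tw$ is the pressure needed to hold the new configuration
against its own gravity. The value $w=0$ corresponds to matter at infinity.

\begin{proposition}[Local coercivity of $J$]\label{prop-J}
Assume {\rm(S)} and {\rm(R)}, and let $K\ge1$. There are $\eta_0,c_1>0$ such
that
\[
J(w)-J(1)\ge c_1\|w-1\|_Y^2\qquad\text{if } 0\le w\le K \text{ and }
\|w-1\|_Y\le\eta_0 .
\]
\end{proposition}

\subsection{Second order expansion of $J$}

\begin{lemma}[Expansion of $J$]\label{lem-exp}
Assume {\rm(S)}. Then $J(1)=\cH(Q)$, and for bounded $w\ge0$,
\begin{equation}\label{expJ}
J(w)-J(1)=\frac18\big\|\beta(w)(w-1)\big\|_Y^2
-\int a\big(m,Tw(m)\big)\,\big(T(w-1)\big)^2dm .
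\end{equation}
Here $\beta$ is continuous and positive on $[0,\infty)$ with $\beta(1)=1$, the
function $a(m,\cdot)$ is continuous on $[0,\infty)$, and
\begin{equation}\label{bounda}
0\le a(m,P)\le C\,\frac{\tau_Q}{P_Q},\qquad
a(m,P_Q(m))=\frac{\tau_Q}{2\Gamma_QP_Q}.
\end{equation}
Finally there is a function $k$ such that, for all $\zeta\in Y$,
\begin{equation}\label{boundT}
\big(T|\zeta|(m)\big)^2\le k(m)\|\zeta\|_Y^2,\qquad
\int\frac{\tau_Q}{P_Q}\,k\,dm<\infty .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem and \eqref{hydro}, for bounded $\zeta$,
\begin{equation}\label{virial}
\int\tau_Q\,T\zeta\,dm=\int\omega V_Q\,\zeta\,dm=\frac13\int\frac m{r_Q}\,\zeta\,dm .
\end{equation}
We have $h(P_Q,S)=E(\rho_Q,S)+P_Q\tau_Q$ by Lemma \ref{lem-h}, and
$\frac12D(\rho_Q)=\int\frac m{r_Q}dm$. Taking $\zeta=1$ gives $J(1)=\cH(Q)$.
Taking $\zeta=w-1$ gives
\[
J(w)-J(1)=\int\frac m{r_Q}\,\frac{w-4w^{1/4}+3}3\,dm-\int A(m,Tw)\,dm,
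\]
where $A(m,P)=h(P_Q,S)+\tau_Q(P-P_Q)-h(P,S)$. With $y=w^{1/4}$,
\[
\frac{w-4w^{1/4}+3}3=\frac{y^2+2y+3}{3(1+y+y^2+y^3)^2}\,(w-1)^2
=:\frac18\,\beta(w)^2(w-1)^2 ,
\]
and $\beta(1)=1$.

Put $a=A/(P-P_Q)^2$. Since $\partial_P^2h=-\nu/(\Gamma P)$, the function $A$ is
convex and nonnegative in $P$, and $a$ extends continuously to $P=P_Q$ with the
stated value. For $P\ge P_Q/2$, Lemma \ref{lem-h} gives $\nu(P,S)\le2\tau_Q$,
hence $|\partial_P^2h|\le4\tau_Q/P_Q$. For $P\le P_Q/2$ it gives
\[
A(m,P)\le A(m,0)=E(\rho_Q,S)\le\frac{P_Q\tau_Q}{\gamma_0-1}
\le\frac4{\gamma_0-1}\,\frac{\tau_Q}{P_Q}\,(P-P_Q)^2 .
\]
This proves \eqref{bounda}. By the Cauchy--Schwarz inequality and \eqref{asym},
the first part of \eqref{boundT} holds with
\[
k(m)=\int_m^M\frac{\omega^2r_Q}{m'}\,dm'\le C\int_m^M(m')^{-4/3}dm'
\le C\,m^{-1/3}(M-m).
\]
Thus $\tau_Qk/P_Q\le C\tau_Q\,m^{-1/3}$. This is integrable, because $\tau_Q$
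is integrable and is bounded near $0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-J}}\mbox{}

\step{Step 1: positivity of the Hessian.}
For $\zeta\in Y$ let
\[
I(\zeta)=\int\frac{\tau_Q}{\Gamma_QP_Q}\,(T\zeta)^2\,dm .
\]
We claim that
\begin{equation}\label{hess}
I(\zeta)<\tfrac14\|\zeta\|_Y^2\qquad\text{for all }\zeta\ne0 .
\end{equation}
Let $g=-T\zeta/(\Gamma_QP_Q)$. Then
$\int\Gamma_QP_Qg^2dx=I(\zeta)\in(0,\infty)$ and
$\int_0^mg\tau_Q=4\pi r_Q^2\xi_g$. By Fubini's theorem, which \eqref{boundT}
justifies,
\[
I(\zeta)=-\int(T\zeta)\,g\tau_Q\,dm=-\int\frac m{r_Q^2}\,\zeta\,\xi_g\,dm
\le\|\zeta\|_Y\Big(\int\frac m{r_Q^3}\,\xi_g^2\,dm\Big)^{1/2}.
\]
By (R), the last integral is strictly less than $I(\zeta)/4$. This gives
\eqref{hess}.

\step{Step 2: compactness.}
If the proposition fails, there are $0\le w_n\le K$ such that
\[
0<\kappa_n:=\|w_n-1\|_Y\to0,\qquad J(w_n)-J(1)\le\kappa_n^2/n .
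\]
Along a subsequence, $w_n\to1$ almost everywhere and
$\zeta_n=(w_n-1)/\kappa_n$ converges weakly in $Y$ to some $\zeta$. By
\eqref{boundT}, for each $m\in(0,M)$ we have $T\zeta_n(m)\to T\zeta(m)$ and
$Tw_n(m)\to P_Q(m)$. Dominated convergence, with \eqref{bounda} and
\eqref{boundT}, gives
\[
\int a(m,Tw_n)\,(T\zeta_n)^2\,dm\longrightarrow\tfrac12I(\zeta).
\]
Dividing \eqref{expJ} by $\kappa_n^2$, we obtain
\[
\limsup_n\ \tfrac14\|\beta(w_n)\zeta_n\|_Y^2\le I(\zeta).
\]
Since $\|\beta(w_n)\zeta_n\|_Y\ge\min_{[0,K]}\beta>0$, it follows that
$\zeta\ne0$. Moreover $\beta(w_n)\to1$ boundedly almost everywhere, so
$\beta(w_n)\zeta_n$ converges weakly to $\zeta$. Hence
$\frac14\|\zeta\|_Y^2\le I(\zeta)$, which contradicts \eqref{hess}. \qed

\subsection{A Hardy type inequality}
The following form of the classical $4/3$ criterion \cite{LW} needs no
regularity of the star.

\begin{lemma}\label{lem-hardy}
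For every star and every radial $g$ with $\int P_Qg^2dx<\infty$,
\[
4\int\frac m{r_Q^3}\,\xi_g^2\,dm\le\frac43\int_{B_R}P_Q\,g^2\,dx .
\]
In particular {\rm(R)} holds if $\Gamma_Q>4/3$ almost everywhere.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\frac{4m}{r_Q^3}\,\xi_g^2=\frac{4\omega}{3V_Q}\Big(\int_0^mg\tau_Q\Big)^2
\le\frac43\,\omega\int_0^mg^2\tau_Q .
\]
Integrate in $m$ and use $T1=P_Q$.
\end{proof}

\section{Nonlinear stability of $Q$}\label{sec-NS}

In this section $Q$ satisfies (S) and (R). We first show that the gravitational
field controls the whole state, and then that the field is compact along local
minimizing sequences.

\subsection{Control of the state by its field}
With $e$ as in \eqref{micro}, let $\psi(s)=\min_{|x|\le R}e(x,s)$. Then
$\psi\in\cC$. Outside $B_R$ we have $e=\phi_Q$, which increases with $r$, so
$e\ge\psi$ on all of $\R^3$. Lemma \ref{lem-sort} gives
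$e(x,s_Q(x))=\psi(s_Q(x))$ in $B_R$. Define
\begin{align}
b(x,\rho,s)&=\rho E(\rho,s)+P_Q(x)+\rho\,\big(\phi_Q(x)-\psi(s)\big)\label{defb}\\
&=\big[\rho E(\rho,s)+P_Q(x)-\rho\,h(P_Q(x),s)\big]
+\rho\,\big[e(x,s)-\psi(s)\big].\notag
\end{align}
Both brackets are nonnegative, the first by Lemma \ref{lem-h}, and
$b(x,\rho_Q,s_Q)=0$. Expanding $D(\rho)$ around $\rho_Q$, we find for every
$U\in\cX$
\begin{multline}\label{identity}
\cH(U)-\cH(Q)+\tfrac12D(\rho-\rho_Q)\\
=\int\Big(\frac{\rho|u|^2}2+b(x,\rho,s)\Big)dx+\cS_\psi(U)-\cS_\psi(Q).
\end{multline}

\begin{lemma}\label{lem-frozen}
For every $\eps>0$ there is $\delta>0$ such that $d(U,Q)\le\eps$ whenever
$U\in\cX$ satisfies
\begin{equation}\label{three}
|\cM(U)-M|\le\delta,\qquad \cH(U)\le\cH(Q)+\delta,\qquad
\cS_\psi(U)\ge\cS_\psi(Q)-\delta
\end{equation}
and $D(\rho-\rho_Q)\le\delta$.
\end{lemma}

\begin{proof}
Let $U_n$ satisfy these conditions with $\delta=1/n$. It suffices to show that
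$d(U_n,Q)\to0$ along a subsequence. By \eqref{identity}, the kinetic energy
tends to $0$, and we may assume that $b(x,\rho_n,s_n)\to0$ almost everywhere.

Fix such a point $x$, with mass coordinate $m_0\in(0,M)$ at which $S$ is
continuous. Since $\phi_Q$ and $\psi$ are bounded, \eqref{defb} gives
\[
b\ge P_Q(x)-C\rho\qquad\text{and}\qquad b\ge\rho\,(E(\rho,0)-C).
\]
Hence, for large $n$, $\rho_n(x)$ stays in a compact subset of $(0,\infty)$,
and therefore $e(x,s_n)-\psi(s_n)\to0$.

Let $\theta>0$, and choose $m_1\in(m_0,M)$ such that $S\le S(m_0)+\theta$ on
$[m_0,m_1]$. For $s\ge S(m_0)+2\theta$, formula \eqref{deriv} gives
\begin{align*}
e(x,s)-\psi(s)&\ge\int_{m_0}^{m_1}\big[\nu(P_Q,s)-\nu(P_Q,S)\big]\,\omega\,dm\\
&\ge\int_{m_0}^{m_1}\big[\nu(P_Q,S(m_0)+2\theta)-\nu(P_Q,S(m_0)+\theta)\big]\,\omega\,dm .
\end{align*}
The last quantity is positive and independent of $s$. The same argument with
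$m_1<m_0$ applies to $s\le S(m_0)-2\theta$. Thus $s_n(x)\to s_Q(x)$. The first
bracket in \eqref{defb} vanishes only if $p(\rho,s)=P_Q(x)$, so
$\rho_n(x)\to\rho_Q(x)$.

We have shown that $(\rho_n,s_n)\to(\rho_Q,s_Q)$ almost everywhere in $B_R$.
Since $\cM(U_n)\to M$, Scheff\'e's lemma gives $\rho_n\to\rho_Q$ in
$L^1(\R^3)$. Since $D(\rho_n)\to D(\rho_Q)$, the energy bound gives
\[
\limsup_n\int\rho_nE(\rho_n,s_n)\,dx\le\int\rho_QE(\rho_Q,s_Q)\,dx .
\]
By the lemmas of Fatou and Scheff\'e, the internal energy densities converge in
$L^1(\R^3)$.
\end{proof}

\subsection{Local compactness of minimizing sequences}

\begin{proposition}[Local compactness]\label{prop-comp}
There is $\eps_0>0$ with the following property. Let $U_n\in\cX$ satisfy
$d(U_n,Q)\le\eps_0$ and
\begin{equation}\label{minseq}
\begin{gathered}
\cM(U_n)\to M,\qquad \limsup_n\cH(U_n)\le\cH(Q),\\
\liminf_n\cS_\chi(U_n)\ge\cS_\chi(Q)\quad\text{for all }\chi\in\cC .
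\end{gathered}
\end{equation}
Then $\inf_{z\in\R^3}D\big(\rho_n(\cdot+z)-\rho_Q\big)\to0$.
\end{proposition}

\begin{proof}
We use the notation of Appendix \ref{appB}. It is enough to prove the
conclusion along a subsequence.

\step{Step 1: choice of $\eps_0$.}
Let $\mu$ and $t_*$ be given by Lemma \ref{lem-trunc}. For $U\in\cX$ put
\[
\tilde\tau_U=\max(\tau_U,t_*),\qquad
w_U=\big(V_Q/V_{\tilde\tau_U}\big)^{4/3}.
\]
By \eqref{asym}, $0\le w_U\le K:=\big(|B_R|/(Mt_*)\big)^{4/3}$. Let $\eta_0$
and $c_1$ correspond to this $K$ in Proposition \ref{prop-J}.

Suppose that $\rho_j\to\rho_Q$ in $L^1$. Then the law of $1/\rho_j$ under the
measure $\rho_jdx$ converges weakly to the law of $1/\rho_Q$ under $\rho_Qdx$.
Their quantile functions therefore converge: $\tau_{U_j}\to\tau_Q$ almost
everywhere in $(0,M)$. These functions are monotone and $t_*<\tau_Q$, so
$V_{\tau_{U_j}}\to V_Q$ and $w_{U_j}\to1$ pointwise on $(0,M)$. Consequently
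there is $\eps_0>0$ such that $d(U,Q)\le\eps_0$ implies
\begin{equation}\label{close}
V_{\tau_U}(\mu)\ge\tfrac12V_Q(\mu),\qquad \|w_U-1\|_Y\le\eta_0 .
\end{equation}

\step{Step 2: reduction to $J$.}
Write $\tau_n,\tilde\tau_n,S_n,w_n$ for the functions attached to $U_n$, and
let
\[
\Delta_n=D(\rho_n^*)-D(\rho_n)\ge0 .
\]
The last term of \eqref{rearr} tends to $0$, by \eqref{close} and
$\cM(U_n)\to M$. Lemmas \ref{lem-rearr}, \ref{lem-trunc} and \ref{lem-dual}
then give
\begin{equation}\label{chain}
\cH(U_n)\ge\int h(Tw_n,S_n)\,dm-\frac43\int\frac m{r_Q}\,w_n^{1/4}\,dm
+\frac{\Delta_n}2-o(1).
\end{equation}
By Helly's theorem, applied to the nondecreasing functions $V_{\tilde\tau_n}$,
we may assume that $w_n\to w$ pointwise. Then $0\le w\le K$,
$\|w-1\|_Y\le\eta_0$, and $P_n:=Tw_n$ converges uniformly to $P:=Tw$. We claim
that
\begin{equation}\label{lsc}
\liminf_n\int h(P_n,S_n)\,dm\ge\int h(P,S)\,dm .
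\end{equation}

Fix $L>0$, and let $c$ and $\chi\in\cC$ be given by Lemma \ref{lem-sort} for
$w$ and $\Sigma=\min(S,L)$. The functions $G_n=\chi(S_n)-c$ are uniformly
bounded and satisfy $G_n\le h(P,S_n)$. Let $\theta_n=\min(1,P_n/P)$ where
$P>0$, and $\theta_n=1$ elsewhere, so that $\theta_n\to1$ pointwise. The
function $h(\cdot,s)$ is concave, nondecreasing and vanishes at $0$. Hence
\[
h(P_n,S_n)\ge\theta_n\,h(P,S_n)\ge G_n-C(1-\theta_n).
\]
Also $\int\chi(S_n)\,dm=\cS_\chi(U_n)+o(1)$, because $\cM(U_n)\to M$. By
\eqref{minseq} and the monotonicity of $\chi$,
\begin{align*}
\liminf_n\int h(P_n,S_n)\,dm&\ge\int(\chi(S)-c)\,dm\\
&\ge\int(\chi(\Sigma)-c)\,dm=\int h(P,\Sigma)\,dm .
\end{align*}
Letting $L\to\infty$ proves \eqref{lsc}.

From \eqref{chain}, \eqref{lsc} and Proposition \ref{prop-J} we get
\[
\cH(Q)\ge J(w)+\tfrac12\limsup_n\Delta_n
\ge\cH(Q)+c_1\|w-1\|_Y^2+\tfrac12\limsup_n\Delta_n .
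\]
Therefore $w=1$ and $\Delta_n\to0$.

\step{Step 3: convergence of the symmetrized densities.}
Since $w=1$, the convex functions $V_{\tilde\tau_n}$ converge to $V_Q$, and so
their derivatives $\tilde\tau_n$ converge to $\tau_Q$ almost everywhere. As
$\tau_Q>t_*$, we also have $\tau_n\to\tau_Q$ almost everywhere, and hence
$V_{\tau_n}\to V_Q$ on $(0,M)$.

The inverse function of $V_{\tau_n}$ is the mass of $\rho_n^*$ in the centred
ball of given volume. It is concave, and its derivative is $\rho_n^*$. These
inverse functions converge on $(0,|B_R|)$, so $\rho_n^*\to\rho_Q$ almost
everywhere in $B_R$. The total masses converge, so $\rho_n^*\to\rho_Q$ in
$L^1(\R^3)$. By \eqref{interp} and $d(U_n,Q)\le\eps_0$, the sequence is bounded
in $L^{4/3}$, and therefore $D(\rho_n^*-\rho_Q)\to0$. Together with
$\Delta_n\to0$, this gives $D(\rho_n)\to D(\rho_Q)$.

\step{Step 4: removal of the symmetry.}
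For the Newtonian kernel, Theorem 1 of Burchard and Guo \cite{BG} reads as
follows. Let $f_n\ge0$ vanish at infinity, and let $f$ be symmetric decreasing
with $D(f)<\infty$. If $D(f_n^*-f)\to0$ and $D(f_n)\to D(f)$, then there are
$z_n\in\R^3$ such that $D(f_n(\cdot+z_n)-f)\to0$. We apply it with $f_n=\rho_n$
and $f=\rho_Q$, which ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec-stab}
We first note that $d(U_n,Q)\to0$ implies
\begin{equation}\label{cont}
\begin{gathered}
D(\rho_n-\rho_Q)\to0,\qquad \cM(U_n)\to M,\qquad \cH(U_n)\to\cH(Q),\\
\cS_\chi(U_n)\to\cS_\chi(Q)\quad\text{for all }\chi\in\cC .
\end{gathered}
\end{equation}
The first three limits follow from \eqref{interp}. For the last one, every
subsequence has a further subsequence along which $\rho_n\to\rho_Q$ and
$E(\rho_n,s_n)\to E(\rho_Q,s_Q)$ almost everywhere in $B_R$. Since $E$ is
continuous and strictly increasing in $s$, it follows that $s_n\to s_Q$ almost
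everywhere in $B_R$. We conclude by dominated convergence and the $L^1$
convergence of $\rho_n$.

Now let $0<\eps\le\eps_0$, and let $\delta$ be given by Lemma \ref{lem-frozen}.
If the theorem fails for this $\eps$, there are admissible solutions $U_n(t)$
with $d(U_n(0),Q)\to0$, each of which violates the conclusion at some time. The
function
\[
\Lambda_n(t)=\inf_{z\in\R^3}D\big(\rho_n(t,\cdot+z)-\rho_Q\big)
\]
is continuous, because $D^{1/2}$ is a translation invariant norm for which
$t\mapsto\rho_n(t)$ is continuous. By \eqref{cont}, $\Lambda_n(0)\to0$.

By \eqref{adm} and \eqref{cont}, for large $n$ every translate of $U_n(t)$
satisfies \eqref{three}, at every time. By Lemma \ref{lem-frozen}, the
conclusion of the theorem then holds whenever $\Lambda_n(t)<\delta$. So
$\Lambda_n$ must reach $\delta$, and there are times $t_n$ with
$\Lambda_n(t_n)=\delta/2$. After a translation, Lemma \ref{lem-frozen} gives
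$d(U_n(t_n),Q)\le\eps_0$. The states $U_n(t_n)$ satisfy \eqref{minseq}, again
by \eqref{adm} and \eqref{cont}. Proposition \ref{prop-comp} now gives
$\Lambda_n(t_n)\to0$, a contradiction. \qed

\section{Variational characterization of $Q$}\label{sec-var}

We prove Theorem \ref{thm2}, with the notation $V_\tau$, $r_\tau$, $W$ of
Appendix \ref{appB}.

\subsection{Necessity of the two conditions}
Let $(\tau,\Sigma)$ be a pair of functions on $(0,M)$ that agrees with
$(\tau_Q,S)$ outside a compact interval $I\subset(0,M)$. We assume that $\tau$
and $1/\tau$ are bounded on $I$, and that $\Sigma\ge0$ is bounded on $I$. Such
a pair defines a radial state at rest, with mass $M$ and energy
$W(\tau,\Sigma)$. Since $\int\omega(V_\tau-V_Q)=\int P_Q(\tau-\tau_Q)$,
\begin{equation}\label{diffW}
\begin{aligned}
W(\tau,\Sigma)-\cH(Q)={}&\int\big[E(1/\tau,\Sigma)+P_Q\tau-h(P_Q,S)\big]dm\\
&-\int\Big[\frac m{r_\tau}-\frac m{r_Q}+\omega\,(V_\tau-V_Q)\Big]dm .
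\end{aligned}
\end{equation}
The second integrand is nonnegative, by the convexity of $V\mapsto V^{-1/3}$.

Suppose that $S$ is not almost everywhere equal to a nondecreasing function.
Then it has points of approximate continuity $m_1<m_2$ with $S(m_1)>S(m_2)$.
Choose sets $A_1<A_2$ near these points, of equal and arbitrarily small
positive measure, such that $\inf_{A_1}S>\sup_{A_2}S$. Let $\sigma$ be a
measure preserving involution that exchanges $A_1$ and $A_2$ and fixes the
other points, up to null sets. Put $\Sigma=S\circ\sigma$ and
$\tau=\nu(P_Q,\Sigma)$. The first integral in \eqref{diffW} equals
\[
-\int_{A_1}\int_{P_Q(\sigma(m))}^{P_Q(m)}
\big[\nu(P,S(m))-\nu(P,S(\sigma(m)))\big]\,dP\,dm<0 .
\]
Hence $W(\tau,\Sigma)<\cH(Q)$.

Suppose instead that $\cL(g)<0$. By Lemma \ref{lem-hardy} and density, we may
take $g$ bounded and compactly supported in $(0,M)$. Put $\Sigma=S$ and
$\tau=\tau_Q(1+tg)$. Then $V_\tau-V_Q=4\pi t\,r_Q^2\xi_g$, and Taylor's formula
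in \eqref{diffW} gives
\[
W(\tau,S)-\cH(Q)=\tfrac12t^2\cL(g)+o(t^2),
\]
which is negative for small $t\neq0$.

In both cases the Casimirs are those of $Q$. As $|A_1|\to0$, or as $t\to0$, the
pair $(\tau,\Sigma)$ converges in measure to $(\tau_Q,S)$ with uniform bounds
on $I$. The maps $V_\tau\circ V_Q^{-1}$ are uniformly bi-Lipschitz and converge
uniformly to the identity. Hence the states converge to $Q$ in $d$. This proves
(i).

\subsection{Global minimality}
Assume (S) and $\Gamma>4/3$. Then (R) holds by Lemma \ref{lem-hardy}. Let $U$
be as in (ii). The inequalities on the Casimirs mean that $S_U\ge S$ almost
everywhere. By Lemma \ref{lem-rearr},
\begin{equation}\label{glob}
\cH(U)\ge\frac12\int\rho|u|^2dx+W(\tau_U,S)+\frac12\big(D(\rho^*)-D(\rho)\big).
\end{equation}
Let $y=(\tau_Q/\tau_U)^{1/3}$. Jensen's inequality for the function $y^{-3}$
gives
\[
\frac{r_Q}{r_{\tau_U}}=\Big(\frac1{V_Q}\int_0^my^{-3}\tau_Q\Big)^{-1/3}
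\le\frac1{V_Q}\int_0^my\,\tau_Q .
\]
By \eqref{hydro} and Fubini's theorem,
$\int\frac m{r_{\tau_U}}dm\le3\int P_Q\tau_Q\,y\,dm$, with equality if $y=1$.
Therefore
\[
W(\tau_U,S)-\cH(Q)\ge\int\big[E(\rho_Qy^3,S)-E(\rho_Q,S)-3P_Q\tau_Q(y-1)\big]dm .
\]
The function $y\mapsto E(\rho_Qy^3,S)$ has derivative
$3\tau_Q\,y^{-4}p(\rho_Qy^3,S)$. This derivative equals $3P_Q\tau_Q$ at $y=1$,
and it is strictly increasing because $\Gamma>4/3$. So the integrand is
nonnegative and vanishes only for $y=1$. With \eqref{glob}, this gives
$\cH(U)\ge\cH(Q)$.

If equality holds, then $\rho u=0$, $\rho^*=\rho_Q$ and $D(\rho)=D(\rho^*)$. By
the strict Riesz inequality \cite[Theorem 3.9]{LL}, $\rho=\rho_Q$ after a
translation. Then \eqref{identity} forces $b(x,\rho_Q,s)=0$ almost everywhere,
and $s=s_Q$ by the pointwise argument in the proof of Lemma \ref{lem-frozen}.
\qed

\appendix

\section{Enthalpy and microscopic energy}\label{appA}

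\begin{lemma}[Properties of the enthalpy]\label{lem-h}
The function $\nu$ is $C^1$ and strictly increasing in $s$. It satisfies
$\partial_P\nu=-\nu/(\Gamma P)$, and $P^{1/\gamma_0}\nu$ is nondecreasing in
$P$. The function $h$ is continuous on $[0,\infty)^2$, concave in $P$, and
nondecreasing in both variables. For $P\ge0$ and $\tau>0$,
\begin{equation}\label{legendre}
E(1/\tau,s)+P\tau\ge h(P,s),
\end{equation}
with equality if and only if $p(1/\tau,s)=P$. Finally
$(\gamma_0-1)\rho E(\rho,s)\le p(\rho,s)$.
\end{lemma}

\begin{proof}
By (H1), $\rho^{-\gamma_0}p$ is nondecreasing in $\rho$. So $p(\cdot,s)$ is an
increasing bijection of $(0,\infty)$, and the last bound follows by
integration. The properties of $\nu$ come from the implicit function theorem,
and those of $h$ by integration. The left side of \eqref{legendre} is strictly
convex in $\tau$, with derivative $P-p(1/\tau,s)$. For $P>0$ its minimum is
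thus attained only at $\tau=\nu(P,s)$. The minimal value has derivative
$\nu(P,s)$ with respect to $P$ and tends to $0$ as $P\to0$, so it equals
$h(P,s)$. The case $P=0$ is clear.
\end{proof}

\begin{lemma}[Stable stratifications]\label{lem-sort}
Let $w\ge0$ be bounded, let $P=Tw$, and let $\Sigma:(0,M)\to[0,\infty)$ be
nondecreasing. Define
\[
c(m)=-\int_m^M\nu(P,\Sigma)\,\omega w\,dm',
\]
the integrand being $0$ where $P=0$, and assume that $c(0)>-\infty$. Then
\[
\chi(s)=\min_{0\le m\le M}\big(h(P(m),s)+c(m)\big)
\]
belongs to $\cC$, and $\chi(\Sigma(m))=h(P(m),\Sigma(m))+c(m)$ for $0<m<M$.

The assumption holds if $\Sigma$ is bounded. It also holds for $w=1$ and
$\Sigma=S$ under {\rm(S)}, and in that case $c=\phi_Q+M/R$.
\end{lemma}

\begin{proof}
The functions $P$ and $c$ are continuous on $[0,M]$ and $P(M)=0$, so
$\chi\in\cC$. Since $P$ is monotone and absolutely continuous, $h(P(\cdot),s)$
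is absolutely continuous, and
\begin{equation}\label{deriv}
\frac d{dm}\big(h(P,s)+c\big)=\big[\nu(P,\Sigma)-\nu(P,s)\big]\,\omega w .
\end{equation}
For $s=\Sigma(m_0)$, the right side is nonpositive on $(0,m_0)$ and nonnegative
on $(m_0,M)$. So the minimum is attained at $m_0$.

If $\Sigma\le L$, then $|c|\le h(P(0),L)$. If $w=1$ and $\Sigma=S$, then
$c'=\tau_Q\omega=m\,r_Q^{-2}\,dr_Q/dm=d\phi_Q/dm$. Here $\phi_Q$ is bounded and
equals $-M/R$ at the surface.
\end{proof}

\section{Rearrangement of the density and the entropy}\label{appB}

For a function $\tau$ with values in $(0,\infty]$ we write
\[
V_\tau(m)=\int_0^m\tau=\frac{4\pi}3\,r_\tau(m)^3,\qquad
W(\tau,\Sigma)=\int_0^M\Big(E(1/\tau,\Sigma)-\frac m{r_\tau}\Big)dm ,
\]
with $1/\infty=0$ and $E(0,s)=0$. For $U\in\cX$, let $\tau_U$ and $S_U$ be the
nondecreasing rearrangements on $(0,\cM(U))$ of $1/\rho$ and of $s$, both taken
with respect to the measure $\rho\,dx$. For $m\ge\cM(U)$ we set $\tau_U=\infty$
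and $S_U=0$. Let $\rho^*$ be the symmetric decreasing rearrangement of $\rho$.
The first lemma rests on a case of Lorentz's inequality \cite{Lor}.

\begin{lemma}[Monotonicity of the energy]\label{lem-rearr}
For $U\in\cX$, both parts of $W(\tau_U,S_U)$ are finite, $D(\rho^*)\ge D(\rho)$,
and
\begin{equation}\label{rearr}
\cH(U)\ge\frac12\int\rho|u|^2dx+W(\tau_U,S_U)+\frac{D(\rho^*)-D(\rho)}2
-\int_M^\infty\frac m{r_{\tau_U}}\,dm .
\end{equation}
\end{lemma}

\begin{proof}
The set $\{1/\rho<t\}$ has mass $m_t=|\{\tau_U<t\}|$ and volume
$V_{\tau_U}(m_t)$. Hence $\rho^*$ is the radial density whose specific volume
at mass coordinate $m$ is $\tau_U(m)$, and Newton's theorem gives
\[
\frac12D(\rho^*)=\int_0^\infty\frac m{r_{\tau_U}}\,dm .
\]
This is finite by \eqref{interp}, and $D(\rho^*)\ge D(\rho)$ is Riesz's
inequality \cite[Theorem 3.7]{LL}.

Next, $E(1/\tau,s)=\int_\tau^\infty p(1/t,s)\,dt$, and $p$ increases with $s$.
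Among sets of mass $m_t$, the integral of $p(1/t,s)$ against $\rho\,dx$ is
smallest for the set carrying the lowest entropies. Therefore
\begin{align*}
\int\rho E(\rho,s)\,dx&=\int_0^\infty\int_{\{1/\rho<t\}}p(1/t,s)\,\rho\,dx\,dt\\
&\ge\int_0^\infty\int_0^{m_t}p(1/t,S_U)\,dm\,dt
=\int_0^\infty E(1/\tau_U,S_U)\,dm .
\end{align*}
Discarding the internal energy of the mass beyond $M$ gives \eqref{rearr}.
\end{proof}

The next lemma is the only place where (H2) is used beyond \eqref{interp} and
the growth of $E$. It relies on an upper bound for the central pressure of the
kind that is classical in stellar structure \cite{Ch}.

\begin{lemma}[Truncation of high densities]\label{lem-trunc}
Assume {\rm(S)}. There are $\mu\in(0,M)$ and $t_*\in(0,\tau_Q(0+))$ such that
\[
W(\max(\tau,t_*),\Sigma)\le W(\tau,\Sigma)
\]
whenever $\Sigma\ge0$, both parts of $W(\tau,\Sigma)$ are finite, and
$V_\tau(\mu)\ge\frac12V_Q(\mu)$.
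\end{lemma}

\begin{proof}
Let $\tau^t=\max(\tau,t)$ and $m_t=|\{m\in(0,M):\tau<t\}|$. The function
$t\mapsto W(\tau^t,\Sigma)$ is locally absolutely continuous on $(0,\infty)$,
and it tends to $W(\tau,\Sigma)$ as $t\to0$ by monotone convergence. Where
$V_\tau$ is finite we have $0\le\partial_tV_{\tau^t}\le m_t$. So for almost
every $t$,
\[
\frac d{dt}W(\tau^t,\Sigma)\le-\int_{\{\tau<t\}}p(1/t,\Sigma)\,dm
+m_t\int\frac m{4\pi r_{\tau^t}^4}\,dm .
\]
We use $V_{\tau^t}(m)\ge tm$ for $m\le\mu$, and
$V_{\tau^t}(m)\ge\frac12V_Q(\mu)$ for $m\ge\mu$. The last integral is then at
most $C_0\mu^{2/3}t^{-4/3}+C_\mu$, where $C_0$ is an absolute constant and
$C_\mu$ depends only on $\mu$ and $Q$. By (H1) and (H2),
$p(1/t,\Sigma)\ge c_0t^{-4/3}$ for small $t$. Choose $\mu$ such that
$C_0\mu^{2/3}\le c_0/2$, and then $t_*$ so small that also
$C_\mu\le\frac12c_0t_*^{-4/3}$. The derivative is then nonpositive on
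$(0,t_*)$.
\end{proof}

\begin{lemma}[Passage to the pressure]\label{lem-dual}
Assume {\rm(S)}. Let $\tau:(0,M)\to[t_*,\infty]$ be nondecreasing, let
$\Sigma\ge0$ be measurable, and put $w=(r_Q/r_\tau)^4$. Then
\[
W(\tau,\Sigma)\ge\int h(Tw,\Sigma)\,dm-\frac43\int\frac m{r_Q}\,w^{1/4}\,dm .
\]
\end{lemma}

\begin{proof}
The function $w$ is bounded by \eqref{asym}. Let $m_1\in[0,M]$ be such that
$\tau$ is finite on $(0,m_1)$ and infinite on $(m_1,M)$. On $(m_1,M)$ we have
$w=Tw=0$, and all the integrands vanish. On $(0,m_1)$, inequality
\eqref{legendre} gives $E(1/\tau,\Sigma)\ge h(Tw,\Sigma)-\tau\,Tw$. Since
$\omega w=m/(4\pi r_\tau^4)$,
\[
\int_0^{m_1}\tau\,Tw\,dm=\int_0^{m_1}\omega w\,V_\tau\,dm
=\frac13\int\frac m{r_\tau}\,dm .
\]
We conclude with $m/r_\tau=(m/r_Q)\,w^{1/4}$.
\end{proof}

\end{document}
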